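\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathrm{N}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\Ind}{\mathbf{1}}

\title{A Short Proof of the $\LL_1$-Contraction Rate of the\\ Projection-Posterior in Monotone Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone regression function can be estimated by drawing step functions from a conjugate normal posterior and projecting each draw on the monotone functions. Chakraborty and Ghosal showed that the resulting distribution contracts at the rate $n^{-1/3}$ in the $\LL_1$-metric. We give a short, self-contained proof of their theorem by bounding the error of one draw at one point and integrating. The argument uses no consistency result for the error variance, no approximating step function and no concentration inequality for the design. It treats fixed and random predictors together, covers both the plug-in and the fully Bayes procedure, and gives an explicit risk bound for every sample size and every number of steps. We also show that the fixed-design condition in the original statement is too weak as printed, and we give the condition that is necessary and sufficient when the design points are distinct.
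\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe $Y_i=f(X_i)+\varepsilon_i$, $i=1,\ldots,n$, where the predictors $X_i\in[0,1]$ are fixed or random, the errors are centered and have an unknown variance, and the function $f$ is known only to be nondecreasing. The frequentist theory of this model is classical. Brunk \cite{Brunk} found the pointwise limit law of the isotonic least squares estimator at the scale $n^{-1/3}$. Durot \cite{Durot} studied its $\LL_1$-error, and Zhang \cite{Zhang} obtained nonasymptotic risk bounds.

In a Bayesian analysis, an order restriction in the prior spoils conjugacy. Lin and Dunson \cite{LD} avoided this by using an unrestricted Gaussian process prior and projecting the posterior draws on the monotone functions. Chakraborty and Ghosal \cite{CG} applied the idea to step functions with $J$ equal steps and independent normal heights. Their main result, Theorem~3.1 of \cite{CG}, says that this ``projection-posterior'' contracts in $\LL_1$ at the rate $\max\{J^{-1},\sqrt{J/n}\}$, which is $n^{-1/3}$ for $J\asymp n^{1/3}$. (All references to \cite{CG} are to the arXiv version.)

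The proof in \cite{CG} first shows that the error variance is consistently estimated, by adapting the bias and variance calculations of Yoo and Ghosal \cite[Proposition~4.1]{YG}. It then approximates the true function by a step function and bounds the posterior moments about that approximation. The passage to random predictors is indicated only briefly. The closest later work is by Wang and Ghosal \cite[Theorem~3.1]{WG}, who extended the theorem to several predictors, with errors of finite variance and a design density that is only bounded above. They identified the expectation of $\sum_j H(I_j)/(N_j+1)$, in the notation below, as the quantity that governs the stochastic error. Their theorem still assumes that the variance is known or consistently estimated. For random predictors it also requires, in one dimension, that $J\log n\ll n$.

In this paper we prove the theorem of \cite{CG} directly from the conjugate formulas, using two observations. The first is that the variance estimate never exceeds the mean square of the observations about the prior mean. Chakraborty and Ghosal remarked that consistency serves only to bound the variance, and that it can be dropped if a bound is assumed. The observation supplies the bound in one line, with no such assumption. The second is that a posterior draw at a point $x$ can be compared with the true value at $x$ itself, conditionally on the predictors. The resulting estimate holds for every configuration of the predictors, even when the step containing $x$ has no observations. Hence there is no approximant to construct and no exceptional event to remove, and the whole range $J\ll n$ is covered for random predictors.

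The other ingredients are standard. The triangle inequality for the projection is taken from \cite{CG}. Conditioning on the design and using an inverse binomial moment is the usual way to analyze partitioning estimates; see Gy\"orfi et al.\ \cite[Chapter~4]{GKKW}.

One hypothesis needs a correction. For fixed predictors, \cite{CG} asks only that the largest fraction of the design in one step tend to zero, whereas its proof uses that this fraction is $O(1/J)$. We show that the conclusion can fail under the printed condition. We prove it under a condition that includes the $O(1/J)$ case and cannot be weakened for distinct design points. The separate results of \cite{CG} on random knots and on testing are not considered here.

Section~\ref{sec:setup} describes the procedure and the assumptions. The results are stated in Section~\ref{sec:rates} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:aux} contains one auxiliary lemma, which is needed only for a supplementary result on the least squares projection.

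\section{Setting, prior and projected posterior}
\label{sec:setup}

We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded, $a_n\asymp b_n$ if also $b_n\lesssim a_n$, and $a_n\ll b_n$ if $a_n/b_n\to0$. The Euclidean norm is $\|\cdot\|$, and $\|u\|_{p,H}=(\int|u|^p\,dH)^{1/p}$. Let $\cF_+$ be the class of nondecreasing functions from $[0,1]$ to $\mathbb{R}$, and let $\cF_+(K)$ consist of those bounded in absolute value by $K$. Every member of $\cF_+$ lies in some $\cF_+(K)$.

Put $I_1=[0,1/J]$ and $I_j=((j-1)/J,j/J]$ for $2\le j\le J$; the assignment of the endpoints plays no role. Let $\cF_J$ be the space of functions $\sum_j\theta_j\Ind_{I_j}$. The data are $D_n=(\bm X,\bm Y)$, the empirical distribution of the predictors is $G_n$, and $N_j=nG_n(I_j)$. The $n\times J$ matrix with entries $\Ind_{I_j}(X_i)$ is denoted by $\bm B$.

The working model has $\N(0,\sigma^2)$ errors. We use the Type~1 prior of \cite{CG}: the number $J$ is deterministic, $f=\sum_j\theta_j\Ind_{I_j}$, and given $\sigma$ the heights are independent with
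\[
\theta_j\sim\N(\zeta_j,\sigma^2\lambda_j^2),\qquad |\zeta_j|\le A,\qquad B_1\le\lambda_j\le B_2,
\]
for fixed positive constants $A,B_1,B_2$. Write $w_j=\lambda_j^{-2}$ and $W_j=N_j+w_j$. By conjugacy, a draw from the posterior has heights
\begin{equation}
\label{eq:draw}
\theta_j=\frac{1}{W_j}\Big(\sum_{i:X_i\in I_j}Y_i+w_j\zeta_j\Big)+\frac{\sigma Z_j}{\sqrt{W_j}},
\end{equation}
where $Z_1,\ldots,Z_J$ are independent standard normal variables, independent of $(D_n,\sigma)$.

With $\bm\Lambda=\mathrm{diag}(\lambda_1^2,\ldots,\lambda_J^2)$, the working marginal law of $\bm Y$ given $\bm X$ and $\sigma$ is normal with mean $\bm B\bm\zeta$ and covariance $\sigma^2(\bm I_n+\bm B\bm\Lambda\bm B\trans)$. Its likelihood is maximized at
\begin{equation}
\label{eq:mle}
\hat\sigma_n^2=n^{-1}(\bm Y-\bm B\bm\zeta)\trans(\bm I_n+\bm B\bm\Lambda\bm B\trans)^{-1}(\bm Y-\bm B\bm\zeta).
\end{equation}
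The \emph{plug-in} procedure takes $\sigma=\hat\sigma_n$ in \eqref{eq:draw}. The \emph{fully Bayes} procedure gives $\sigma^2$ the inverse-gamma prior $\mathrm{IG}(\beta_1,\beta_2)$, where $\beta_1>2$ and $\beta_2>0$, and draws it from
\begin{equation}
\label{eq:ig}
\sigma^2\mid D_n\sim\mathrm{IG}(\beta_1+n/2,\ \beta_2+n\hat\sigma_n^2/2).
\end{equation}
In statements that cover both procedures, we set $\beta_2=0$ for the plug-in one.

The data are generated with a true function $f_0$ under the following conditions.

\medskip\noindent
\textbf{Condition (P)} (Predictors). The $X_i$ are either deterministic or independent with a common distribution $G$.

\medskip\noindent
\textbf{Condition (V)} (Errors). The $\varepsilon_i$ are independent of each other and of $\bm X$, with mean $0$ and variance $\sigma_0^2<\infty$.

\medskip
Let $H$ stand for $G_n$ or, when the predictors are random, for either $G_n$ or $G$. As in the proof in \cite{CG}, the projection is taken in the metric of the loss: $f^*$ is a measurably chosen minimizer of $\|f-u\|_{1,H}$ over $u\in\cF_+$, and is taken in $\cF_J$. Such a minimizer exists. Indeed, replacing $u$ on each $I_j$ by its $H$-average, or by $u(j/J)$ if $H(I_j)=0$, keeps it monotone and does not increase its distance from $f$. The heights may then be confined to the compact interval $[\min_j\theta_j,\max_j\theta_j]$.

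The \emph{projection-posterior} $\Pi_n^*$ is the law of $f^*$ given $D_n$. We use $\E_0$ for expectation over the data, and $\P$ and $\E$ for the joint law of the data and the draw $(\sigma,f)$. Thus $\E_0\Pi_n^*(S)=\P(f^*\in S)$.

\section{Contraction rates in the $\LL_1$-metric}
\label{sec:rates}

\subsection{The main theorem}

Put
\[
\epsilon_n=\max\{J^{-1},\sqrt{J/n}\},\qquad h_n=\max_{1\le j\le J}\E_0H(I_j).
\]
So $h_n=\max_jN_j/n$ for fixed predictors, and $h_n=\max_jG(I_j)$ for random ones.

\begin{theorem}
\label{th:main}
Assume Conditions {\rm (P)} and {\rm (V)}, and use either the plug-in or the fully Bayes procedure. For all $n,J\ge1$ and $f_0\in\cF_+(K)$,
\begin{equation}
\label{eq:risk}
\E\|f^*-f_0\|_{1,H}\le 4Kh_n+2c\sqrt{J/n},
\end{equation}
where $c=s(2+B_1^{-1})\max(1,B_2)$ and $s^2=\sigma_0^2+(K+A)^2+\beta_2$. Consequently, for every $M_n\to\infty$, the following hold uniformly over $f_0\in\cF_+(K)$.
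\begin{enumerate}
\item[{\rm (a)}] If the predictors are fixed and $\max_jN_j/n\lesssim\epsilon_n$, in particular if $\max_jN_j\lesssim n/J$, then
\[
\E_0\Pi_n^*(\|f-f_0\|_{1,G_n}>M_n\epsilon_n)\to0.
\]
\item[{\rm (b)}] If the predictors are random and $G$ has a bounded density, then
\[
\E_0\Pi_n^*(\|f-f_0\|_{1,G}>M_n\epsilon_n)\to0.
\]
\end{enumerate}
The choice $J\asymp n^{1/3}$ gives $\epsilon_n\asymp n^{-1/3}$.
\end{theorem}

Parts (a) and (b) are the conclusions of Theorem~3.1 of \cite{CG}. That theorem also assumes sub-Gaussian errors and, in part (b), a density bounded away from zero. Neither assumption is used here.

\subsection{The condition on a fixed design}

Condition (DD) of \cite{CG} reads $\max_jN_j/n\to0$. Under it, with $J\ll n$, the bound \eqref{eq:risk} gives contraction at the rate $\max\{h_n,\sqrt{J/n}\}$. To obtain the rate $\epsilon_n$, the proof in \cite{CG} applies its Lemma~6.3(a), whose hypothesis is $\max_jN_j\lesssim n/J$. This stronger condition follows from the sufficient condition offered in \cite{CG}, namely $\sup_x|G_n(x)-G(x)|=o(J^{-1})$ for a $G$ with a continuous density. It is also the condition adopted in \cite{WG}. The next result shows that some strengthening of (DD) is unavoidable.

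\begin{proposition}
\label{prop:design}
Let the predictors be fixed.
\begin{enumerate}
\item[{\rm (a)}] Let $f_0=\Ind_{(1/2,1]}$, and let $J\asymp n^{1/3}$ be odd. There are designs with $\max_jN_j/n\to0$ such that $\Pi_n^*(\|f-f_0\|_{1,G_n}>\epsilon_n\log n)=1$ for all large $n$.
\item[{\rm (b)}] For any distinct design points and any $J<n$, there is an $f_0\in\cF_+(1)$ such that $\Pi_n^*(\|f-f_0\|_{1,G_n}\ge h_n/3)=1$.
\end{enumerate}
\end{proposition}

If $h_n/\epsilon_n\to\infty$ along a subsequence, then by part (b) the uniform conclusion of Theorem~\ref{th:main}(a) fails along it for $K=1$ and $M_n=(h_n/\epsilon_n)^{1/2}$. Hence, for distinct design points and $J<n$, the condition $\max_jN_j/n\lesssim\epsilon_n$ is necessary as well as sufficient.

\subsection{The least squares projection}

In computations one may prefer the pool-adjacent-violators algorithm, as described in Section~2 of \cite{CG}. It produces a minimizer $f^\dagger$ of $\|f-u\|_{2,H}$ over $u\in\cF_J\cap\cF_+$. The rate is the same for this projection.

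\begin{corollary}
\label{cor:pava}
Assume Conditions {\rm (P)} and {\rm (V)}, and let $f_0\in\cF_+(K)$.
\begin{enumerate}
\item[{\rm (a)}] We have $\E\|f^\dagger-f_0\|_{1,H}\le6Kh_n+c\sqrt{J/n}$. Hence parts {\rm (a)} and {\rm (b)} of Theorem~\ref{th:main} also hold for the law of $f^\dagger$ given $D_n$.
\item[{\rm (b)}] Let the predictors be random, with a density $g$ bounded above and away from zero, and let $J\to\infty$ with $J\log J\ll n$. If $f^\dagger$ is computed with $H=G_n$, then $\P(\|f^\dagger-f_0\|_{1,G}>M_n\epsilon_n)\to0$ for every $M_n\to\infty$, uniformly over $\cF_+(K)$.
\end{enumerate}
\end{corollary}

Part (b) allows $G$ to be unknown. Its analogue for the $\LL_1(G_n)$-projection appears in \cite[Section~3]{WG}.

\section{Proofs}
\label{sec:proofs}

Throughout, $\Delta_j=f_0(j/J)-f_0((j-1)/J)$. By monotonicity, $f_0$ varies by at most $\Delta_j$ on $I_j$, and $\sum_j\Delta_j=f_0(1)-f_0(0)\le2K$.

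\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{The scale.} Since $\bm B\bm\Lambda\bm B\trans$ is nonnegative definite, \eqref{eq:mle} gives $\hat\sigma_n^2\le n^{-1}\|\bm Y-\bm B\bm\zeta\|^2$. The $i$th entry of $\bm Y-\bm B\bm\zeta$ is $\varepsilon_i$ plus a function of $X_i$ bounded by $K+A$. Hence $\E(\hat\sigma_n^2\mid\bm X)\le\sigma_0^2+(K+A)^2$. The mean of the distribution \eqref{eq:ig} is $(2\beta_2+n\hat\sigma_n^2)/(2\beta_1+n-2)\le\beta_2+\hat\sigma_n^2$. So $\E(\sigma^2\mid\bm X)\le s^2$ for both procedures.

\smallskip
\emph{The error at a point.} Let $x\in I_j$. Subtracting $f_0(x)$ from \eqref{eq:draw} gives
\[
f(x)-f_0(x)=\frac{\sum_{i:X_i\in I_j}\{f_0(X_i)-f_0(x)\}}{W_j}
+\frac{w_j\{\zeta_j-f_0(x)\}}{W_j}
+\frac{\sum_{i:X_i\in I_j}\varepsilon_i}{W_j}
+\frac{\sigma Z_j}{\sqrt{W_j}}.
\]
In absolute value, the first term is at most $\Delta_j$, and the second is at most $sw_j/W_j\le s/(B_1\sqrt{W_j})$. Given $\bm X$, each of the last two has second moment at most $s^2/W_j$. As $W_j\ge(N_j+1)/\max(1,B_2^2)$, we obtain
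\begin{equation}
\label{eq:point}
\E\big(|f(x)-f_0(x)|\bigm|\bm X\big)\le\Delta_j+\frac{c}{\sqrt{N_j+1}}.
\end{equation}

\smallskip
\emph{Integration.} We have $\E[H(I_j)/(N_j+1)]\le1/n$. For $H=G_n$ this is immediate. For $H=G$, the count $N_j$ is binomial with parameters $n$ and $p=G(I_j)$, so that (cf.\ \cite[Lemma~4.1]{GKKW})
\[
\E\frac{p}{N_j+1}=\frac1{n+1}\sum_{k=0}^n\binom{n+1}{k+1}p^{k+1}(1-p)^{n-k}\le\frac1{n+1}.
\]
Integrate \eqref{eq:point} with respect to $H$, which is nonrandom given $\bm X$, and take expectations. By Jensen's inequality,
\begin{equation}
\label{eq:unrestricted}
\E\|f-f_0\|_{1,H}\le h_n\sum_{j=1}^J\Delta_j+c\bigg(\E\sum_{j=1}^J\frac{H(I_j)}{N_j+1}\bigg)^{1/2}\le2Kh_n+c\sqrt{J/n}.
\end{equation}
Because $f_0\in\cF_+$, we have $\|f^*-f\|_{1,H}\le\|f_0-f\|_{1,H}$, and therefore $\|f^*-f_0\|_{1,H}\le2\|f-f_0\|_{1,H}$. This proves \eqref{eq:risk}. In both (a) and (b) we have $h_n\lesssim\epsilon_n$, so Markov's inequality bounds the expected posterior probabilities by $O(1/M_n)$, uniformly over $\cF_+(K)$.
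\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:design}]
Suppose that some $I_j$ contains at least $k$ design points at which $f_0=0$ and at least $k$ at which $f_0=1$. A function in $\cF_J$ takes a single value $t$ on $I_j$. Its $\LL_1(G_n)$-distance from $f_0$ is therefore at least $k(|t|+|1-t|)/n\ge k/n$. This applies to every draw $f^*$.

(a) The point $1/2$ is the center of the middle interval. For $J\ge5$, place $k=\lfloor n/\sqrt J\rfloor$ points in that interval on each side of $1/2$, and spread the remaining points as evenly as possible over the other intervals. Then $\max_jN_j/n\to0$, while $k/n\asymp n^{-1/6}\gg\epsilon_n\log n$.

(b) The largest count $N=nh_n$ is at least $2$, because $J<n$. Let $f_0$ jump from $0$ to $1$ just after the $k$th design point of an interval with that count, where $k=\lfloor N/2\rfloor$. Then $k/n\ge h_n/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pava}]
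(a) The function $q=\sum_jf_0(j/J)\Ind_{I_j}$ is monotone, and $|q-f_0|\le\Delta_j$ on $I_j$. Hence $\E\|q-f_0\|_{1,H}\le2Kh_n$. By Lemma~\ref{lem:reduction} and \eqref{eq:unrestricted},
\begin{equation}
\label{eq:pava}
\E\|f^\dagger-q\|_{1,H}\le\E\|f-q\|_{1,H}\le4Kh_n+c\sqrt{J/n}.
\end{equation}
The triangle inequality gives the stated bound, and Markov's inequality gives the contraction.

(b) Chernoff's bound for the binomial distribution states that $\P(N_j<nG(I_j)/2)\le e^{-nG(I_j)/8}$. Thus $G(I_j)\le2G_n(I_j)$ for all $j$, except on an event of probability at most $J\exp\{-n\inf g/(8J)\}\to0$. Off this event, since $f^\dagger-q\in\cF_J$,
\[
\|f^\dagger-f_0\|_{1,G}\le2\|f^\dagger-q\|_{1,G_n}+2Kh_n.
\]
Now apply \eqref{eq:pava} with $H=G_n$ and Markov's inequality, noting that $h_n\lesssim1/J$.
\end{proof}

\section{An auxiliary result}
\label{sec:aux}

The following is a case of the classical error reduction property of isotonic regression; see Robertson et al.\ \cite[Chapter~1]{RWD}. We include its proof for completeness.

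\begin{lemma}
\label{lem:reduction}
Let $f\in\cF_J$, and let $f^\dagger$ minimize $\|f-u\|_{2,H}$ over $u\in\cF_J\cap\cF_+$. Then $\|f^\dagger-q\|_{1,H}\le\|f-q\|_{1,H}$ for every $q\in\cF_J\cap\cF_+$.
\end{lemma}

\begin{proof}
Let $v=\mathrm{sign}(f^\dagger-q)\in\cF_J$. If $f^\dagger$ has the same value on $I_j$ and $I_{j+1}$, then $v$ does not increase from $I_j$ to $I_{j+1}$, because $q$ is nondecreasing. Hence $f^\dagger-\delta v\in\cF_J\cap\cF_+$ for all small $\delta>0$. The minimality of $f^\dagger$ then gives $\int(f-f^\dagger)v\,dH\ge0$, and so
\[
\|f^\dagger-q\|_{1,H}=\int(f^\dagger-q)v\,dH\le\int(f-q)v\,dH\le\|f-q\|_{1,H}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Brunk}
Brunk, H. D. (1970). Estimation of isotonic regression. In \emph{Nonparametric Techniques in Statistical Inference} (M. L. Puri, ed.), 177--197. Cambridge University Press.

\bibitem{CG}
Chakraborty, M. and Ghosal, S. (2021). Convergence rates for Bayesian estimation and testing in monotone regression. \emph{Electron. J. Statist.} \textbf{15}, 3478--3503. Preprint arXiv:2008.01244 (2020).

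\bibitem{Durot}
Durot, C. (2002). Sharp asymptotics for isotonic regression. \emph{Probab. Theory Related Fields} \textbf{122}, 222--240.

\bibitem{GKKW}
Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, New York.

\bibitem{LD}
Lin, L. and Dunson, D. B. (2014). Bayesian monotone regression using Gaussian process projection. \emph{Biometrika} \textbf{101}, 303--317.

\bibitem{RWD}
Robertson, T., Wright, F. T. and Dykstra, R. L. (1988). \emph{Order Restricted Statistical Inference}. Wiley, Chichester.

\bibitem{WG}
Wang, K. and Ghosal, S. (2023). Posterior contraction and testing for multivariate isotonic regression. \emph{Electron. J. Statist.} \textbf{17}, 798--822. Preprint arXiv:2211.12595.

\bibitem{YG}
Yoo, W. W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. \emph{Ann. Statist.} \textbf{44}, 1069--1102.

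\bibitem{Zhang}
Zhang, C.-H. (2002). Risk bounds in isotonic regression. \emph{Ann. Statist.} \textbf{30}, 528--555.

\end{thebibliography}

\end{document}
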